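\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Prescribed embedded eigenvalues]{The sharp threshold for one dimensional discrete Schr\"odinger operators with prescribed embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mY}{\mathsf{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
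\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that $S\subset(-2,2)$ is the set of embedded eigenvalues of a discrete Schr\"odinger operator with a potential $V(n)=O(1/n)$ if and only if $\sum_{E\in S}(4-E^2)<\infty$. The boundary conditions can be prescribed arbitrarily. For every such $S$ we determine the least possible value of $\limsup n|V(n)|$ by a variational formula, show that it is attained, and give two-sided bounds for it with asymptotically sharp constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=\Delta+V$ be the discrete Schr\"odinger operator with a real potential $V$. We work with its eigen-equation on the half line,
\begin{equation}\label{main}
u(n+1)+u(n-1)+V(n)u(n)=Eu(n),\qquad n\geq1,
\end{equation}
and with boundary conditions
\begin{equation}\label{bc}
u(1)\cos\theta=u(0)\sin\theta,\qquad \theta\in[0,\pi).
\end{equation}
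A potential tending to zero leaves the essential spectrum $[-2,2]$ unchanged, but it may create eigenvalues there. Put
\begin{align*}
P(V)&=\{E\in(-2,2):\eqref{main}\text{ has a nonzero solution in }\ell^2(\N)\},\\
a(V)&=\limsup_{n\to\infty}n|V(n)|.
\end{align*}
For $E\in(-2,2)$ we write $E=2\cos\pi k$ with quasimomentum $k=k(E)\in(0,1)$, and we set $s_E=\sin\pi k=\frac12\sqrt{4-E^2}$.

The first embedded eigenvalue was found by von Neumann and Wigner \cite{vNW}. For continuous operators, Naboko \cite{Na} and Simon \cite{Si} obtained dense sets of eigenvalues from potentials that decay slightly more slowly than $1/x$. Kiselev, Last and Simon \cite{KLS} showed that the positive eigenvalues are summable when $V(x)=O(1/x)$, and examples of Remling \cite{Re} show that the exponent in this summability statement cannot be lowered. The sharp coupling constant for one eigenvalue is due to Atkinson and Everitt \cite{AE}.

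In the discrete setting, Naboko and Yakovlev \cite{NY} embedded eigenvalues with rationally independent quasimomenta. Using the piecewise constructions of \cite{JL,LO}, Liu \cite{L} treated all sets without a resonant pair $E,-E$, and Liu and Lyu \cite{LL} removed this restriction. They proved that every finite set is contained in $P(V)$ for some $V(n)=O(1/n)$, and that every countable set is contained in $P(V)$ for some $|V(n)|\leq h(n)/(1+n)$, where $h$ tends to infinity as slowly as one wishes. The boundary conditions can be prescribed in both results. In the opposite direction, Liu \cite{L} proved
\begin{equation}\label{liubound}
\sum_{E\in P(V)}(4-E^2)\leq 4a(V)^2+4\min\{1,a(V)\}.
\end{equation}
The least value of $a(V)$ that is compatible with \emph{one} given eigenvalue $E$ is known to be
\begin{equation}\label{single}
\begin{cases}
\frac{\pi}{2}\,s_E, & k \text{ irrational},\\
\frac q2\sin\frac{\pi}{q}\cdot s_E, & k \text{ rational with even denominator } q,\\
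q\tan\frac{\pi}{2q}\cdot s_E, & k \text{ rational with odd denominator } q.
\end{cases}
\end{equation}
The first two cases are in \cite{L}. The third was recently completed by Chu, Liu and Lyu \cite{CLL}, who also showed that these values are attained.

Two questions remain. Which infinite sets occur at the critical decay $O(1/n)$? And what replaces \eqref{single} for more than one eigenvalue? The goal of this paper is to answer both, with no arithmetic assumption on the energies.

We first define the threshold. Let $\T=\R/2\pi\Z$, and let $\M[f]=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(n)$ be the mean of an almost periodic sequence. Let $F=\{E_1,\dots,E_m\}\subset(-2,2)$, $k_j=k(E_j)$ and $s_j=s_{E_j}$. For a probability vector $\lambda\in\R^m$, and for $\psi\in\T^m$ and $\xi\in\R^m$, put
\begin{equation}\label{Q}
Q_\lambda(n;\psi,\xi)=\sum_{j=1}^m\frac{\lambda_j\sin(2\pi k_jn+\psi_j)+\xi_j\bigl(1-\cos(2\pi k_jn+\psi_j)\bigr)}{s_j}
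\end{equation}
and $\HH_\lambda(\psi,\xi)=\M\abs{Q_\lambda(\cdot\,;\psi,\xi)}$. Define
\begin{equation}\label{gamma}
\gamma(F)=\inf_{\lambda}\ \inf_{w\in C^\infty(\T^m)}\ \max_{\psi\in\T^m}\HH_\lambda(\psi,\nabla w(\psi)).
\end{equation}
This number is positive (Lemma \ref{static}). It does not increase when $F$ is enlarged, since $\lambda$ and $w$ may ignore the new energies. For $S\subset(-2,2)$ let
\[
\CC(S)=\sup\{1/\gamma(F):\ \emptyset\neq F\subset S,\ F\text{ finite}\},\qquad \CC(\emptyset)=0.
\]

\begin{theorem}\label{theorem1}
Let $S\subset(-2,2)$.
\begin{enumerate}
\item[(i)] If $S\subset P(V)$, then $a(V)\geq\CC(S)$.
\item[(ii)] Suppose that $S$ is at most countable, and let $\{\theta_E\}_{E\in S}\subset[0,\pi)$. Let $h$ be a positive function with $\liminf_{n\to\infty}h(n)>\CC(S)$ if $\CC(S)<\infty$, and with $h(n)\to\infty$ if $\CC(S)=\infty$. Then there is a potential $V$ such that
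\[
P(V)=S,\qquad a(V)=\CC(S),\qquad |V(n)|\leq\frac{h(n)}{1+n}\quad(n\geq1),
\]
and for each $E\in S$ the $\ell^2$ solution of \eqref{main} satisfies \eqref{bc} with $\theta=\theta_E$.
\end{enumerate}
\end{theorem}

Part (ii) contains both theorems of \cite{LL}. In addition it gives the optimal constant, and it excludes all further eigenvalues in $(-2,2)$, for every boundary condition. The size of $\CC(S)$ is governed by the quantity $\sigma(S)\in[0,\infty]$ given by
\[
\sigma(S)^2=\frac14\sum_{E\in S\cup(-S)}(4-E^2).
\]

\begin{theorem}\label{theorem2}
For every $S\subset(-2,2)$,
\begin{equation}\label{twosided}
\sigma(S)^2\leq\CC(S)^2\leq\min\Bigl\{3\sigma(S)^2,\ \frac\pi2\sigma(S)^2+4\pi\Bigr\}.
\end{equation}
The constants $1$ and $\frac\pi2$ are sharp, even for large $\sigma(S)$, and an additive term is needed in the last bound. More precisely:
\begin{enumerate}
\item[(a)] If $p\equiv3\pmod 4$ is prime and $S=\{2\cos\frac{\pi l}{2p}:0<l<2p,\ l\neq p\}$, then $\sigma(S)^2=p-1$ and $\CC(S)^2\leq\sigma(S)^2+\frac1{p+1}$.
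\item[(b)] If $1$ and the numbers $k(E)$, $E\in S$, are rationally independent, then $\CC(S)^2\geq\frac\pi2\sigma(S)^2-C$ with an absolute constant $C$.
\item[(c)] If $S=\{-1,0,1\}$, then $\CC(S)=2$, so that $\CC(S)^2=\frac85\sigma(S)^2>\frac\pi2\sigma(S)^2$.
\end{enumerate}
\end{theorem}

In particular, the term $4\min\{1,a(V)\}$ in \eqref{liubound} can be deleted. Theorems \ref{theorem1} and \ref{theorem2} also give the following characterization.

\begin{corollary}\label{cor}
A set $S\subset(-2,2)$ equals $P(V)$ for some potential $V(n)=O(1/n)$ if and only if $\sum_{E\in S}(4-E^2)<\infty$. In this case the boundary conditions of the $\ell^2$ solutions can be prescribed arbitrarily.
\end{corollary}

The function $w$ can often be eliminated from \eqref{gamma}. In the two situations below, resonant eigenvalues come at no extra cost.

\begin{theorem}\label{theorem3}
\begin{enumerate}
\item[(i)] Let $F=\{E_1,\dots,E_m\}\subset(-2,2)$. Suppose that $\sum l_j$ is even whenever $l\in\Z^m$ and $\sum l_jk_j\in\Z$. Then
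\[
\frac1{\CC(F)}=\frac1{\CC(F\cup(-F))}=\min_{\substack{b_j\geq0\\ \sum b_js_j=1}}\ \max_{\psi\in\T^m}\M\Bigl|\sum_{j=1}^mb_j\sin(2\pi k_jn+\psi_j)\Bigr|.
\]
\item[(ii)] For every $E\in(-2,2)$, both $\CC(\{E\})$ and $\CC(\{E,-E\})$ equal the number \eqref{single}.
\end{enumerate}
\end{theorem}

We do not have a closed form of \eqref{gamma} for general $F$. Nor do we determine the best $c$ in $\CC(S)^2\leq c\,\sigma(S)^2$; it lies in $[\frac85,3]$.

The construction has the two steps of Jitomirskaya and Liu \cite{JL}: one builds pieces of the potential and then glues them, adding eigenvalues slowly as in \cite{Na,Si}. Our pieces are of a different kind. In \cite{L,LL} each piece serves one energy or one resonant pair, whereas each of ours serves all the current energies at once. To find them, we view \eqref{main} in the time $\ln n$ as a control system on a product of copies of $SL(2,\R)$. The term $\frac1{1+n}$, which Liu and Lyu \cite{LL} introduced to separate $E$ from $-E$, makes this system controllable. Hence all Pr\"ufer angles can be reset at a bounded cost, and the achievable decay rates form a convex set, which we identify by duality.

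Several ideas come from elsewhere. Contraction and rotation are alternated in \cite{JNW}. Formula \eqref{gamma} is modeled on the formula for Ma\~n\'e's critical value \cite{CIPP}, and the proof of Lemma \ref{dual} on the extremal norms of \cite{RS}. For one energy, the compensation between radial decay and angular drift in \cite{CLL} plays the role of $w$. The lower bound in \eqref{twosided} is an orthogonality argument, as in \cite{KLS,L}. The upper bound is akin to the theorem of de Leeuw, Kahane and Katznelson on large Fourier coefficients of bounded functions \cite{dLKK,Nz}, although convexity allows us to use Khintchine type inequalities instead.

\section{Some basic lemmas}

Let $E=2\cos\pi k\in(-2,2)$, and put
\[
e(n)=(\sin\pi kn,\cos\pi kn)^T,\qquad e^\perp(n)=(\cos\pi kn,-\sin\pi kn)^T.
\]
For a real solution $u$ of \eqref{main}, define $Z(n)\in\R^2$ by
\[
u(n-1)=\langle Z(n),e(n-1)\rangle,\qquad u(n)=\langle Z(n),e(n)\rangle.
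\]
Then $u\in\ell^2$ if and only if $\sum|Z(n)|^2<\infty$. Since $e(n+1)+e(n-1)=Ee(n)$ and $\langle e^\perp(n),e(n+1)\rangle=s_E$, equation \eqref{main} becomes
\begin{equation}\label{Z}
Z(n+1)=\bigl(I+V(n)\mN_E(n)\bigr)Z(n),
\end{equation}
where
\begin{equation}\label{N}
\mN_E(n)=-\frac{e^\perp(n)e(n)^T}{s_E}=\frac{\mJ-\sin(2\pi kn)\mX-\cos(2\pi kn)\mY}{2s_E}
\end{equation}
and
\[
\mJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mX=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mY=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Note that $\mN_E(n)^2=0$ and $\norm{\mN_E(n)}=1/s_E$. We denote by $T_E(n',n)\in SL(2,\R)$ the matrix taking $Z(n)$ to $Z(n')$. We will often use that $|gz|\geq|z|/\norm g$ for $g\in SL(2,\R)$.

For $\psi\in\T$ let $z(\psi)=(\cos\frac\psi2,\sin\frac\psi2)^T$, which is defined up to sign. The Pr\"ufer variables of a nonzero solution are given by $Z(n)=\pm R(n)z(\psi(n))$ with $R(n)>0$. From \eqref{N} one computes that $(I+t\mN_E(n))z(\psi)=\pm R'z(\psi')$, where, as $t\to0$,
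\begin{equation}\label{prufer}
\begin{aligned}
\ln R'^2&=-\frac t{s_E}\sin(2\pi kn+\psi)+O(t^2),\\
\psi'&=\psi+\frac t{s_E}\bigl(1-\cos(2\pi kn+\psi)\bigr)+O(t^2).
\end{aligned}
\end{equation}

A \emph{trigonometric polynomial} is a finite sum $f(n)=\sum_{\omega\in\R/\Z}\hat f(\omega)e^{2\pi i\omega n}$, $n\in\Z$. A \emph{profile} is a real trigonometric polynomial with $|f|\leq1$. For a profile $f$ put
\[
\mA_E(f)=\M[f\mN_E].
\]
A \emph{word} is a finite, possibly empty, list $W=((f_1,t_1),\dots,(f_d,t_d))$ of profiles $f_i$ and times $t_i\geq0$. We set $|W|=t_1+\dots+t_d$ and
\begin{align*}
g_E(W)&=e^{t_d\mA_E(f_d)}\cdots e^{t_1\mA_E(f_1)}\in SL(2,\R),\\
D(W)&=\{E\in(-2,2):\hat f_i(k(E))\neq0\text{ for some }i\}.
\end{align*}
The set $D(W)$ is finite, and $D(W)=-D(W)$ because $k(-E)=1-k(E)$. If $E\notin D(W)$, then every $\mA_E(f_i)$ is a multiple of $\mJ$, so $g_E(W)$ is a rotation. We write $WW'$ for $W$ followed by $W'$. Thus $g_E(WW')=g_E(W')g_E(W)$.

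\begin{lemma}\label{average}
Fix a word $W=((f_1,t_1),\dots,(f_d,t_d))$ and $a>0$. For $n_0\in\N$ let $n_i=\lceil n_0e^{(t_1+\dots+t_i)/a}\rceil$ and
\[
V(n)=\frac{af_i(n)}{1+n},\qquad n_{i-1}\leq n<n_i.
\]
Then $T_E(n_d,n_0)=g_E(W)+O(1/n_0)$ as $n_0\to\infty$, for every $E\in(-2,2)$. The estimate is uniform on compact subsets of $(-2,2)\setminus D(W)$.
\end{lemma}

\begin{proof}
Fix $i$, and write $f=f_i$ and $\mA=\mA_E(f)$. The sums
\[
G(n)=a\sum_{l=0}^{n-1}\bigl(f(l)\mN_E(l)-\mA\bigr)
\]
are bounded, since the summand is a trigonometric polynomial with mean zero. Its frequencies are $\omega\neq0$ and $\omega\pm k$, where $\hat f(\omega)\neq0$. On a compact subset of $(-2,2)\setminus D(W)$ they stay away from $\Z$, so the bound is uniform there. Now
\begin{align*}
&\Bigl(I+\frac{G(n+1)}{n+1}\Bigr)^{-1}\Bigl(I+\frac{af(n)\mN_E(n)}{1+n}\Bigr)\Bigl(I+\frac{G(n)}{n}\Bigr)\\
&\qquad=I+\frac{a\mA}{n}+O(n^{-2})=\exp\Bigl(a\mA\ln\frac{n+1}{n}\Bigr)+O(n^{-2}).
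\end{align*}
Multiply over $n_{i-1}\leq n<n_i$. Since $a\ln(n_i/n_{i-1})=t_i+O(1/n_0)$, we obtain $T_E(n_i,n_{i-1})=e^{t_i\mA}+O(1/n_0)$. It remains to multiply over $i$.
\end{proof}

\begin{lemma}\label{steer}
Let $D=-D$ be a finite subset of $(-2,2)$. There is $\tau(D)>0$ such that for any rotations $O_E\in SO(2)$, $E\in D$, some word $U$ satisfies
\[
|U|=\tau(D),\qquad D(U)\subset D,\qquad g_E(U)=O_E\quad(E\in D).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the profiles $\pm1$, $\pm\cos2\pi k(E)n$ and $\pm\sin2\pi k(E)n$, $E\in D$. Write $\mA(f)=(\mA_E(f))_{E\in D}$. We claim that the elements $\mA(f)$, $f\in\mathcal F$, generate the Lie algebra $\mathfrak{sl}(2,\R)^D$.

We have $\mA(1)=(\mJ/2s_E)_{E\in D}$ and
\[
[\mJ,\mX]=2\mY,\qquad[\mJ,\mY]=-2\mX,\qquad[\mX,\mY]=-2\mJ.
\]
Let $0\neq E\in D$ and $k=k(E)$. By \eqref{N}, the elements $\mA(\cos2\pi kn)$ and $\mA(\sin2\pi kn)$ vanish outside the components $E$ and $-E$. In these two components they are nonzero multiples of $(\mY,\mY)$ and $(\mX,-\mX)$. Since $s_E=s_{-E}$, brackets with $\mA(1)$ give $(\mX,\mX)$ and $(\mY,-\mY)$. So we obtain $\mX$ and $\mY$, and then $\mJ$, in each of the two components separately. If $0\in D$, then $\mA(\cos\pi n)$ equals $-\mY/2$ in the component $0$ and vanishes elsewhere, and brackets give $\mX$ and $\mJ$ there. This proves the claim.

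One-parameter subgroups whose generators generate the Lie algebra of a connected Lie group generate the group (the Chow--Rashevskii theorem; see \cite{JS}). Let $\mathcal B_l$ be the compact set of products of $l$ elements $e^{t\mA(f)}$ with $f\in\mathcal F$ and $0\leq t\leq1$. As $\mathcal F=-\mathcal F$, we get $\bigcup_l\mathcal B_l=SL(2,\R)^D$. By Baire's theorem some $\mathcal B_l$ has an interior point. Finitely many of its translates cover $SO(2)^D$, so $SO(2)^D\subset\mathcal B_{l'}$ for some $l'$. Take $\tau(D)=l'$, and lengthen shorter words by using the profile $0$.
\end{proof}

\section{Technical preparations}

In this section $F=\{E_1,\dots,E_m\}$ is fixed, and $g_j=g_{E_j}$. By \eqref{Q}, the function $\HH_\lambda(\psi,\xi)$ is convex in $\xi$, and it is Lipschitz when $\xi$ ranges over a bounded set. For any real trigonometric polynomial $\Theta$,
\begin{equation}\label{L1}
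\M|\Theta|=\sup\{\M[f\Theta]:f\text{ a profile}\}.
\end{equation}
Indeed, one can take $f=\varphi(\Theta)$ with odd polynomials $\varphi$ such that $|\varphi|\leq1$ and $x\varphi(x)\to|x|$ uniformly on $[-\sup|\Theta|,\sup|\Theta|]$.

\begin{lemma}\label{static}
Let $f$ be a profile with $\M[f]=0$. Then for all $\lambda$ and $w$,
\[
\max_\psi\HH_\lambda(\psi,\nabla w(\psi))\geq\sum_{j=1}^m\lambda_j\frac{|\hat f(k_j)|}{s_j}.
\]
In particular, $\gamma(F)\geq\frac1{2m}$.
\end{lemma}

\begin{proof}
Choose $\psi_j$ so that $\M[f(n)e^{i(2\pi k_jn+\psi_j)}]=i|\hat f(k_j)|$. Then $\M[fQ_\lambda(\cdot\,;\psi,\xi)]$ equals the right side for every $\xi$. For the last assertion, pick $j$ with $\lambda_j\geq1/m$ and take $f=\cos2\pi k_jn$.
\end{proof}

The next two lemmas turn the infimum \eqref{gamma} into words with fast growth.

\begin{lemma}\label{dual}
For every probability vector $\lambda$ and every $L>0$,
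\[
\sup_{|W|=L}\ \sum_{j=1}^m\lambda_j\ln\norm{g_j(W)}^2\geq\gamma(F)L.
\]
\end{lemma}

\begin{proof}
Denote the left side by $\beta L$. It is finite because $\norm{g_j(W)}\leq e^{|W|/s_j}$. For a word $W$ and $\psi\in\T^m$, let $\psi^W\in\T^m$ be the point for which $z(\psi_j^W)$ is parallel to $g_j(W)z(\psi_j)$, and let
\[
r(W,\psi)=-\sum_{j=1}^m\lambda_j\ln|g_j(W)z(\psi_j)|^2-\beta|W|.
\]
Then $r(WW',\psi)=r(W,\psi)+r(W',\psi^W)$, and $r(W,\psi)\leq0$ if $|W|=L$. So deleting a final segment of length $L$ from a word does not decrease $r$, and
\[
v(\psi):=\sup_Wr(W,\psi)=\sup_{|W|\leq L}r(W,\psi).
\]
The functions $r(W,\cdot)$ with $|W|\leq L$ are uniformly bounded and uniformly Lipschitz. Hence $v$ is Lipschitz. By its definition,
\begin{equation}\label{dpp}
v(\psi)\geq r(W,\psi)+v(\psi^W)\quad\text{for every word }W.
\end{equation}

Let $v$ be differentiable at $\psi$, and take $W=((f,t))$ with $t\to0$. The first order terms in \eqref{prufer} are linear in the matrix $\mN_E(n)$. Averaging them against $f$ gives
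\begin{align*}
r(W,\psi)&=t\sum_{j}\frac{\lambda_j}{s_j}\M[f\sin(2\pi k_jn+\psi_j)]-\beta t+O(t^2),\\
\psi_j^W&=\psi_j+\frac t{s_j}\M\bigl[f\,(1-\cos(2\pi k_jn+\psi_j))\bigr]+O(t^2).
\end{align*}
Thus \eqref{dpp} yields $\M[fQ_\lambda(\cdot\,;\psi,\nabla v(\psi))]\leq\beta$ for every profile $f$. By \eqref{L1} and Rademacher's theorem, $\HH_\lambda(\psi,\nabla v(\psi))\leq\beta$ almost everywhere.

Let $w=v*\eta$, where $\eta$ is a smooth probability density supported in a ball of radius $\varepsilon$ about $0$. By convexity in $\xi$ and Lipschitz continuity in $\psi$,
\[
\HH_\lambda(\psi,\nabla w(\psi))\leq\int\HH_\lambda(\psi,\nabla v(\psi-y))\eta(y)\,dy\leq\beta+O(\varepsilon)
\]
uniformly in $\psi$. Therefore $\gamma(F)\leq\beta$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $0<\gamma'<\gamma(F)$. There is a word $W_0$ with $|W_0|>0$ such that for all $E\in F$,
\[
g_E(W_0)=\operatorname{diag}(\rho_E,\rho_E^{-1}),\qquad\ln\rho_E^2\geq\gamma'|W_0|.
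\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(F)$ and $\tau=\tau(F\cup(-F))$. Choose $L$ with $\gamma L-1\geq\gamma'(L+2\tau)$. Let $\mathcal K\subset\R^m$ be the closed convex hull of the bounded set
\[
\{(\ln\norm{g_j(W)}^2)_{j=1}^m:\ |W|=L\}.
\]
Then $\mathcal K$ meets the orthant $\{x:x_j\geq\gamma L\text{ for all }j\}$. Otherwise a linear functional would separate the two sets strictly. Being bounded below on the orthant, it would have nonnegative coefficients, and after normalization it would contradict Lemma \ref{dual}.

Approximating by rational convex combinations, we find words $W_1,\dots,W_d$ of length $L$, with repetitions allowed, such that
\[
\sum_{i=1}^d\ln\norm{g_j(W_i)}^2\geq d(\gamma L-1),\qquad j=1,\dots,m.
\]
Every $g\in SL(2,\R)$ has the form $O\operatorname{diag}(\norm g,\norm g^{-1})O'$ with $O,O'\in SO(2)$. So Lemma \ref{steer} gives words $U_i,U_i'$ of length $\tau$ such that
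\[
g_j(U_iW_iU_i')=\operatorname{diag}\bigl(\norm{g_j(W_i)},\norm{g_j(W_i)}^{-1}\bigr)\quad\text{for all }j.
\]
The word $W_0=U_1W_1U_1'\cdots U_dW_dU_d'$ has length $d(L+2\tau)$ and the required properties.
\end{proof}

\section{Constructions of potentials and proof of Theorem \ref{theorem1}}

The following proposition provides the pieces of the potential.

\begin{proposition}\label{prop}
Let $F\subset(-2,2)$ be finite and nonempty, and let $a>1/\gamma(F)$. There are $L>0$ and a finite set $D$ with $F\subset D\subset(-2,2)$ that have the following property. For every compact $K\subset(-2,2)\setminus D$ there is $n^*$ such that, for all $n_0\geq n^*$ and all nonzero vectors $z_E\in\R^2$, $E\in F$, one can define $V$ on $[n_0,n_1)$, $n_1=\lceil e^Ln_0\rceil$, so that:
\begin{description}
\item[Size] for $n_0\leq n<n_1$,
\begin{equation}\label{size}
|V(n)|\leq\frac a{1+n};
\end{equation}
\item[Energies in $F$] for $E\in F$,
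\begin{equation}\label{decay}
n_1|T_E(n_1,n_0)z_E|^2\leq\tfrac12\,n_0|z_E|^2;
\end{equation}
\item[Other energies] for $E\in K\cup(D\setminus F)$,
\begin{equation}\label{others}
\norm{T_E(n_1,n_0)}^2\leq(n_1/n_0)^{1/4}.
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
Fix $\gamma'$ with $1/a<\gamma'<\gamma(F)$, and take $W_0$ from Lemma \ref{diagonal}. Let $D=D(W_0)\cup F\cup(-F)$ and $\tau=\tau(D)$. Since $\gamma'>1/a$, we can choose $d\in\N$ so large that
\begin{equation}\label{choiceL}
e^{-2d\gamma'|W_0|}\leq\tfrac14e^{-L},\qquad\text{where }L=\frac{2d|W_0|+2\tau}{a}.
\end{equation}
Let $W_1$ be $W_0$ repeated $d$ times.

We first cancel the growth at the energies $E\in D\setminus F$. For such $E$, write $g_E(W_1)=O_E\Lambda_EO_E'$ with rotations $O_E,O_E'$ and a diagonal $\Lambda_E\in SL(2,\R)$. By Lemma \ref{steer} there is a word $U$ with $|U|=\tau$, $D(U)\subset D$ and
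\[
g_E(U)=I\quad(E\in F),\qquad g_E(U)=(O_E')^{-1}\mJ O_E^{-1}\quad(E\in D\setminus F).
\]
Since $\Lambda_E\mJ\Lambda_E=\mJ$, the matrix $g_E(W_1UW_1)$ is a rotation for $E\in D\setminus F$. For $E\in F$ it equals $\operatorname{diag}(\rho_E^{2d},\rho_E^{-2d})$.

We may assume that $z=(z_E)_{E\in F}$ consists of unit vectors. Lemma \ref{steer} gives a word $U_z$ with $|U_z|=\tau$ and $D(U_z)\subset D$ such that all $g_E(U_z)$ are rotations and $g_E(U_z)z_E=(0,1)^T$ for $E\in F$. The word $W_z=U_zW_1UW_1$ has length $aL$, and $D(W_z)\subset D$. The matrix $g_E(W_z)$ is a rotation for \emph{every} $E\in(-2,2)\setminus F$, while \eqref{choiceL} gives
\[
|g_E(W_z)z_E|^2=\rho_E^{-4d}\leq\tfrac14e^{-L},\qquad E\in F.
\]
With $\frac13$ in place of $\frac14$, the same word serves for all $z'$ near $z$. By compactness, a fixed finite family of these words serves for all $z$.

Given $n_0$ and $z$, pick a suitable word from this family and define $V$ as in Lemma \ref{average}. Then \eqref{size} holds. As $n_0\to\infty$ we have $n_1/n_0\to e^L>1$, and the error in Lemma \ref{average} tends to zero uniformly over the family and over $E\in K\cup D$. This gives \eqref{decay} and \eqref{others} for large $n_0$.
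\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem1}}]
(i) We may assume $a=a(V)<\infty$. Let $F=\{E_1,\dots,E_m\}\subset S$, and let $R_j(n),\psi_j(n)$ be the Pr\"ufer variables of a real $\ell^2$ solution at $E_j$. Fix $\lambda$ and $w$, and put
\[
\beta=\max_\psi\HH_\lambda(\psi,\nabla w(\psi)),\qquad\Phi(n)=w(\psi(n))-\sum_{j=1}^m\lambda_j\ln R_j(n)^2.
\]
By \eqref{Z} and \eqref{prufer},
\begin{equation}\label{Phi}
\Phi(n+1)-\Phi(n)=V(n)Q_\lambda\bigl(n;\psi(n),\nabla w(\psi(n))\bigr)+O(n^{-2}).
\end{equation}
Let $\varepsilon>0$. There is $N$ such that for all $n$ and $\psi$,
\[
\frac1N\sum_{l=n}^{n+N-1}\abs{Q_\lambda(l;\psi,\nabla w(\psi))}\leq\beta+\varepsilon.
\]
Indeed, the summand is a continuous function of $((2\pi k_jl)_{j},\psi)\in\T^m\times\T^m$. It can be approximated uniformly by trigonometric polynomials on this torus, and so its averages converge to the mean uniformly in $n$ and $\psi$.

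We have $\psi(l)=\psi(n)+O(1/n)$ for $n\leq l<n+N$. Hence \eqref{Phi} gives, for large $n$,
\[
\Phi(n+N)-\Phi(n)\leq(a+\varepsilon)(\beta+\varepsilon)\frac Nn+O(n^{-2}).
\]
So $\Phi(n)\leq(a+\varepsilon)(\beta+\varepsilon)\ln n+O(1)$, and for some $c>0$,
\[
\sum_j\lambda_jR_j(n)^2\geq\prod_jR_j(n)^{2\lambda_j}\geq c\,n^{-(a+\varepsilon)(\beta+\varepsilon)}.
\]
The left side is summable in $n$. Letting $\varepsilon\to0$, we get $a\beta\geq1$. Since $\lambda$, $w$ and $F$ are arbitrary, $a\geq\CC(S)$.

\smallskip
(ii) If $S=\emptyset$, take $V=0$. Otherwise let $F_1\subset F_2\subset\cdots$ be nonempty finite sets with union $S$, and choose $a_r$ with
\[
\frac1{\gamma(F_r)}<a_r<\min\Bigl\{\frac1{\gamma(F_r)}+\frac1r,\ \liminf_{n\to\infty}h(n)\Bigr\}.
\]
Let $L_r$ and $D_r$ be given by Proposition \ref{prop} for $F_r$ and $a_r$.

\emph{Step 1. The energies to be excluded.} Let $G_r=D_1\cup\dots\cup D_r$. Choose a decreasing sequence $\delta_r\to0$ such that distinct points of $G_{r+1}$ are more than $2\delta_r$ apart. Put
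\[
K_r=\{E:|E|\leq2-\delta_r,\ \operatorname{dist}(E,G_r)\geq\delta_r\}\cup(G_r\setminus D_r)
\]
and $K_r'=K_r\cup(D_r\setminus F_r)$. The set $K_r$ is a compact subset of $(-2,2)\setminus D_r$.

We claim that each $E\in(-2,2)\setminus S$ lies in $K_r'$ for infinitely many $r$. This is clear if $E\in\bigcup_rG_r$. Suppose that $E\notin\bigcup_rG_r$ and that the claim fails. Then for all large $r$ there is $x_r\in G_r$ with $|E-x_r|<\delta_r$. The points $x_r,x_{r+1}\in G_{r+1}$ are less than $2\delta_r$ apart, so they coincide. Hence $E=x_r$ for large $r$, a contradiction.

\emph{Step 2. Gluing.} Let $n_r^*$ be given by Proposition \ref{prop} for $K_r$. Enlarge it so that $a_r\leq\min\{h(n),n^{1/4}\}$ for $n\geq n_r^*$. By \eqref{Z} there is a constant $C_r$, independent of $n_0$ and $V$, such that
\begin{equation}\label{onepiece}
\sum_{n_0\leq n<n_1}|Z(n)|^2\leq C_r\,n_0|Z(n_0)|^2
\end{equation}
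for all solutions with $E\in F_r$, whenever $n_1=\lceil e^{L_r}n_0\rceil$ and \eqref{size} holds with $a=a_r$.

For $E\in S$, let $Z_E$ correspond to the solution with $(u(0),u(1))=(\cos\theta_E,\sin\theta_E)$. Put $N_1=n_1^*$ and $V=0$ on $[1,N_1)$. Suppose that $V$ is defined on $[1,N_r)$, where $N_r\geq n_r^*$. Starting from $N_r$, apply Proposition \ref{prop} with $F_r$, $a_r$ and $K_r$ on consecutive intervals $[n_0,n_1)$, each time with $z_E=Z_E(n_0)$. For $E\in F_r$, every application multiplies $n|Z_E(n)|^2$ by at most $\frac12$. So after sufficiently many applications we reach a point $N_{r+1}>N_r$ with $N_{r+1}\geq n_{r+1}^*$ and
\begin{align}
N_{r+1}|Z_E(N_{r+1})|^2&\leq2^{-r}/C_{r+1}\qquad(E\in F_r),\label{stop1}\\
\sup_{E\in K_r'}\norm{T_E(N_r,1)}^2&\leq N_{r+1}^{1/4}.\label{stop2}
\end{align}
The supremum is finite, as $K_r'$ is compact in $(-2,2)$. This defines $V$ on $\N$ by induction. By construction,
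\[
|V(n)|\leq\frac{h(n)}{1+n},\qquad|V(n)|\leq n^{-3/4},\qquad a(V)\leq\limsup_{r\to\infty}a_r\leq\CC(S).
\]

\emph{Step 3. $S\subset P(V)$.} Let $E\in F_{r_0}$ and $r\geq r_0$. By \eqref{onepiece}, \eqref{decay} and \eqref{stop1},
\[
\sum_{N_{r+1}\leq n<N_{r+2}}|Z_E(n)|^2\leq2C_{r+1}N_{r+1}|Z_E(N_{r+1})|^2\leq2^{1-r}.
\]
So the solution with boundary condition $\theta_E$ is in $\ell^2$. Part (i) now gives $a(V)=\CC(S)$.

\emph{Step 4. $P(V)\subset S$.} Let $E\in(-2,2)\setminus S$, and let $Z$ be any nonzero solution of \eqref{Z}. Take $r$ with $E\in K_r'$ and write $N=N_{r+1}$. By \eqref{others} and \eqref{stop2}, we have $\norm{T_E(N,1)}^2\leq N^{1/2}$. Hence $|Z(N)|^2\geq N^{-1/2}|Z(1)|^2$. Since $|V(n)|\leq n^{-3/4}$, equation \eqref{Z} gives
\[
|Z(n)|\geq e^{-N^{-1/4}/s_E}|Z(N)|,\qquad N\leq n\leq N+\sqrt N.
\]
Thus $\sum_{n\geq N}|Z(n)|^2\geq\frac12|Z(1)|^2$ if $r$ is large. By Step 1 this happens for arbitrarily large $N$, so $Z\notin\ell^2$.
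\end{proof}

\section{Estimates of the threshold and proof of Theorems \ref{theorem2} and \ref{theorem3}}

For $F=\{E_1,\dots,E_m\}$, let $B=\{b\in[0,\infty)^m:\sum b_js_j=1\}$ and
\[
\Theta_{b,\psi}(n)=\sum_{j=1}^mb_j\sin(2\pi k_jn+\psi_j).
\]
We call a real trigonometric polynomial $\Theta$ \emph{balanced} if $\M[\Theta^l]=0$ for all odd $l$. This is the case if $\Theta(-n)=-\Theta(n)$ for all $n$, or if $\Theta(1-n)=-\Theta(n)$ for all $n$.

\begin{lemma}\label{sandwich}
We have
\[
\inf_{b\in B}\ \sup_{\psi:\ \Theta_{b,\psi}\text{ balanced}}\M|\Theta_{b,\psi}|\leq\gamma(F\cup(-F))\leq\gamma(F)\leq\min_{b\in B}\max_\psi\M|\Theta_{b,\psi}|.
\]
\end{lemma}

\begin{proof}
The middle inequality is the monotonicity of $\gamma$. For the last one, take $w=0$ and $\lambda_j=b_js_j$ in \eqref{gamma}.

For the first one, let $\lambda$ be a probability vector on $F\cup(-F)$. Move the weight of each $E\notin F$ to $-E$, and write the resulting vector as $(b_js_j)_j$ with $b\in B$. For real $f$, the numbers $s_E$ and $|\hat f(k(E))|$ do not change under $E\mapsto-E$. So Lemma \ref{static}, applied to $F\cup(-F)$, gives
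\[
\max_{\psi'}\HH_\lambda(\psi',\nabla w(\psi'))\geq\sum_jb_j|\hat f(k_j)|\geq\M[f\Theta_{b,\psi}]
\]
for all $w$, all $\psi$ and all profiles $f$ with mean zero. If $\Theta_{b,\psi}$ is balanced, then the profiles $\varphi(\Theta_{b,\psi})$ used to prove \eqref{L1} have mean zero. So the right side can be made arbitrarily close to $\M|\Theta_{b,\psi}|$.
\end{proof}

The next lemma constructs $w$ for a single angle.

\begin{lemma}\label{oneangle}
Let $k\in(0,1)$ have denominator $q$. Let $\norm\cdot$ be a norm on real $q$-periodic sequences that is invariant under $n\mapsto-n$, and let $\norm f_*=\max_{\norm g\leq1}\M[fg]$. Suppose that $\beta\geq0$ and
\[
|\hat f(k)|^2-\M[f]^2\leq\beta^2\quad\text{whenever }\norm f_*\leq1.
\]
Then for every $\varepsilon>0$ there is $w\in C^\infty(\T)$ such that for all $\psi$,
\[
\bigl\|\sin(2\pi kn+\psi)+w'(\psi)(1-\cos(2\pi kn+\psi))\bigr\|<\beta+\varepsilon.
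\]
\end{lemma}

\begin{proof}
Let $\phi(\psi,\xi)$ be the norm on the left with $\xi$ in place of $w'(\psi)$. By duality, $\min_\xi\phi(\psi,\xi)$ is the maximum of $\M[f\sin(2\pi kn+\psi)]$ over those $f$ with $\norm f_*\leq1$ and $\M[f\cos(2\pi kn+\psi)]=\M[f]$. Such $f$ satisfy
\[
\M[f\sin(2\pi kn+\psi)]^2=|\hat f(k)|^2-\M[f]^2.
\]
So the minimum is at most $\beta$. Since $\phi$ is continuous, and convex in $\xi$, a partition of unity gives a smooth function $\xi(\psi)$ with $\phi(\psi,\xi(\psi))<\beta+\varepsilon$. As $\phi(-\psi,-\xi)=\phi(\psi,\xi)$, the same inequality holds for $\frac12(\xi(\psi)-\xi(-\psi))$. This function is odd, so it is the derivative of some $w\in C^\infty(\T)$.
\end{proof}

We also use Haagerup's inequality \cite{Ha}. If $\varepsilon_j$ are independent symmetric signs and $\alpha_j\neq0$ satisfy $\sum\alpha_j^2=1$, then
\[
\EE\Bigl|\sum_j\varepsilon_j\alpha_j\Bigr|\geq\sum_j\alpha_j^2\,\Psi(\alpha_j^{-2}),\qquad\Psi(y)=\frac2{\sqrt{\pi y}}\frac{\Gamma(\frac{y+1}2)}{\Gamma(\frac y2)}.
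\]
The log-convexity of $\Gamma$ gives $\Gamma(x+\frac12)/\Gamma(x)\geq x/\sqrt{x+\frac12}$, and so $\Psi(y)\geq\sqrt{2/\pi}\,(1+1/y)^{-1/2}$. By Jensen's inequality and homogeneity, arbitrary real numbers $\alpha_j$ therefore satisfy
\begin{equation}\label{haagerup}
\mu_2^3\leq\frac\pi2\Bigl(\EE\Bigl|\sum_j\varepsilon_j\alpha_j\Bigr|\Bigr)^2(\mu_2^2+\mu_4),\qquad\mu_l=\sum_j\alpha_j^l.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem2}}]
Both $\CC(S)$ and $\sigma(S)$ are suprema over finite subsets, so we may assume that $S$ is finite and nonempty. Write $\sigma=\sigma(S)$. Let $F=\{E_1,\dots,E_m\}$ be a set with $F\cup(-F)=S\cup(-S)$ whose elements have distinct absolute values. Put $\nu_j=2$ if $E_j\neq0$, and $\nu_j=1$ if $E_j=0$. Then $\sigma^2=\sum\nu_js_j^2$.

\emph{The lower bound.} Choose $F\subset S$ and $b_j=\nu_js_j/\sigma^2$. The sequences $\sin(2\pi k_jn+\psi_j)$ are orthogonal with respect to $\M$, and their mean squares are at most $1/\nu_j$. Hence $\M[\Theta_{b,\psi}^2]\leq\sigma^{-2}$, and Lemma \ref{sandwich} gives $\gamma(F)\leq1/\sigma$.

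\emph{The upper bounds.} Now choose $F\subset[0,2)$, so that $0<k_j\leq\frac12$. Given $b\in B$, consider the balanced polynomials
\[
\Theta_\varepsilon(n)=\sum_j\varepsilon_jb_j\sin\bigl(\pi k_j(2n-1)\bigr),\qquad\varepsilon_j=\pm1.
\]
They are of the form $\Theta_{b,\psi}$. Let $G_j(n)=\nu_j\sin^2(\pi k_j(2n-1))$. Thus $G_j=1$ if $k_j=\frac12$, and $G_j=1-\cos(2\pi k_j(2n-1))$ otherwise. The mean of $\cos(2\pi\omega(2n-1))$ is $1$ for $\omega\in\Z$, is $-1$ for $\omega\in\frac12+\Z$, and is $0$ otherwise. It follows that
\begin{equation}\label{G}
\M[G_j]=1,\qquad\M[G_j^2]\leq\tfrac32,\qquad\M[G_iG_j]\leq1\quad(i\neq j).
\end{equation}

Write $b_j=\sqrt{\nu_j}\,x_j/c$, where $c>0$ and $x$ is a unit vector with $x_j\geq0$. Put $t_j=\sqrt{\nu_j}\,s_j\leq\sqrt2$. Then $|t|=\sigma$, and $b\in B$ means that $c=\langle x,t\rangle$. In particular $c\leq\sigma$. We have $c\,\Theta_\varepsilon=\sum\varepsilon_j\alpha_j$ with $\alpha_j(n)^2=x_j^2G_j(n)$. Let
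\[
\kappa=\sum_jx_j^4,\qquad\mathcal I=\M\,\EE|c\,\Theta_\varepsilon|.
\]
Some choice of signs has $\M|\Theta_\varepsilon|\geq\mathcal I/c$. By Lemma \ref{sandwich}, it is enough to bound $c^2\mathcal I^{-2}$ for all $b\in B$.

By \eqref{G}, we have $\M\EE(c\,\Theta_\varepsilon)^2=1$ and $\M\EE(c\,\Theta_\varepsilon)^4\leq3(1-\kappa)+\frac32\kappa\leq3$. H\"older's inequality gives $\mathcal I^{-2}\leq3$. So $c^2\mathcal I^{-2}\leq3\sigma^2$.

Again by \eqref{G}, we have $\M[\mu_2]=1$ and $\M[\mu_2^2+\mu_4]\leq1+2\kappa$. Taking cube roots in \eqref{haagerup}, averaging in $n$ and using H\"older's inequality, we obtain
\begin{equation}\label{Ibound}
\mathcal I^{-2}\leq\frac\pi2(1+2\kappa).
\end{equation}
Let $y=cx-t$ and $y_j^+=\max\{y_j,0\}$. Then $\langle x,y\rangle=0$ and $|y|^2=\sigma^2-c^2$. Hence
\[
\sum_jx_jy_j^+=\frac12\sum_jx_j|y_j|\leq\frac{|y|}2.
\]
Since $0\leq cx_j\leq\sqrt2+y_j^+$, the triangle inequality gives
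\[
c\sqrt\kappa=\Bigl(\sum_jx_j^2(cx_j)^2\Bigr)^{1/2}\leq\sqrt2+\Bigl(\sum_j(x_jy_j^+)^2\Bigr)^{1/2}\leq\sqrt2+\frac{|y|}2.
\]
Thus $2c^2\kappa\leq8+|y|^2$, that is, $c^2(1+2\kappa)\leq\sigma^2+8$. Together with \eqref{Ibound}, this gives $c^2\mathcal I^{-2}\leq\frac\pi2\sigma^2+4\pi$ and completes the proof of \eqref{twosided}.

\emph{Proof of} (a). Here $S=-S$ and $\sigma^2=\sum_{l=1}^{2p-1}\sin^2\frac{\pi l}{2p}-1=p-1$. Let $\chi(j)$ be the Legendre symbol modulo $p$, modified to equal $1$ when $p\mid j$. For $p\nmid l$ the Gauss sum is $\pm i\sqrt p$, so
\[
\Bigl|\sum_{j=0}^{p-1}\chi(j)e^{-2\pi ilj/p}\Bigr|=\sqrt{p+1}.
\]
Define $f(2j)=\chi(j)$ and $f(2j+1)=-\chi(j)$. This is a $2p$-periodic profile with mean zero. For $k=\frac l{2p}$ with $p\nmid l$,
\[
|\hat f(k)|=\frac{|1-e^{-2\pi ik}|}{2p}\sqrt{p+1}=\frac{\sqrt{p+1}}p\sin\pi k.
\]
Lemma \ref{static} gives $\gamma(S)\geq\sqrt{p+1}/p$. So $\CC(S)^2\leq p^2/(p+1)=p-1+\frac1{p+1}$.

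\emph{Proof of} (b). We may assume $\sigma\geq1$, and we take $F=S$. Put $\beta_j=2s_j/\sigma$, so that $\sum\beta_j^2=2$, $\beta_j\leq2/\sigma$ and $\sum\beta_j^4\leq8/\sigma^2$. By equidistribution and Lemma \ref{sandwich} with $b_j=\beta_j/\sigma$,
\[
\sigma\gamma(S)\leq\EE\Bigl|\sum_j\beta_j\sin\omega_j\Bigr|=\frac2\pi\int_0^\infty\Bigl(1-\prod_jJ_0(\beta_jt)\Bigr)\frac{dt}{t^2}.
\]
Here the $\omega_j$ are independent and uniform on $\T$, and $J_0$ is the Bessel function. If the product is replaced by $e^{-t^2/2}$, the right side becomes $\sqrt{2/\pi}$.

There are absolute constants $c_1,c_2>0$ such that $J_0(y)\geq e^{-y^2/4-c_1y^4}$ on $[0,1]$ and $|J_0(y)|\leq e^{-c_2\min\{y^2,1\}}$ on $\R$. So the product is at least $e^{-t^2/2}(1-8c_1t^4/\sigma^2)$ for $t\leq\sigma/2$. For $t\geq\sigma/2$ we have $\beta_jt\geq s_j$, and the product has modulus at most $e^{-c_2\sigma^2/2}$. Therefore $\sigma\gamma(S)\leq\sqrt{2/\pi}+O(\sigma^{-2})$ with an absolute implied constant. This implies (b).

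\emph{Proof of} (c). We have $k(0)=\frac12$, $k(1)=\frac13$ and $\sigma^2=\frac52$. The $6$-periodic profile with
\[
(f(0),\dots,f(5))=(1,\tfrac12,-\tfrac12,-1,1,-1)
\]
has mean zero, $|\hat f(\frac12)|=\frac12$ and $|\hat f(\frac13)|=\frac{\sqrt3}4$. Lemma \ref{static} gives $\gamma(S)\geq\frac12$.

For the converse, apply Lemma \ref{oneangle} with $k=\frac13$ and the supremum norm. If $\norm f_*=\M|f|\leq1$, then the positive and negative parts of $f$ satisfy $\sum_{n=0}^2(f^+(n)+f^-(n))\leq3$. So
\[
|\hat f(\tfrac13)|^2-\M[f]^2=-\frac13\sum_{0\leq n<n'\leq2}f(n)f(n')\leq\frac13\sum_{n=0}^2f^+(n)\sum_{n=0}^2f^-(n)\leq\frac34.
\]
Thus we can take $\beta=\frac{\sqrt3}2=\sin\frac\pi3$. Let $w$ be the resulting function. For $F=\{0,1\}$, use $\lambda=(\frac12,\frac12)$ and the function $(\psi_1,\psi_2)\mapsto\frac12w(\psi_2)$ in \eqref{gamma}. Then
\[
2Q_\lambda=(-1)^n\sin\psi_1+y(n),
\]
where $y$ is $3$-periodic and $|y|\leq1+2\varepsilon$. Pairing $n$ with $n+3$, we get $2\M|Q_\lambda|=\M[\max\{|\sin\psi_1|,|y|\}]\leq1+2\varepsilon$. Hence $\gamma(S)\leq\gamma(F)\leq\frac12$.
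\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By \eqref{twosided}, the sum $\sum_{E\in S}(4-E^2)$ is finite if and only if $\CC(S)<\infty$, and in that case $S$ is at most countable. Now apply Theorem \ref{theorem1}, with $h=\CC(S)+1$ in part (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem3}}]
(i) The frequencies of an odd power of $\Theta_{b,\psi}$ have the form $\sum l_jk_j$ with $\sum l_j$ odd. By assumption none of them is an integer. So every $\Theta_{b,\psi}$ is balanced, and equality holds throughout Lemma \ref{sandwich}.

(ii) The elementary means needed here are computed in \cite[Section 3]{L}. The number $\max_\psi\M|\sin(2\pi kn+\psi)|$ equals $\frac2\pi$ for irrational $k$, equals $2/(q\sin\frac\pi q)$ for an even denominator $q$, and equals $1/(q\sin\frac\pi{2q})$ for an odd denominator $q$. In the first two cases the assertion follows from (i).

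Let $q$ be odd, and put $\beta=\frac1q\cot\frac\pi{2q}$. The sequence $\sin2\pi kn$ is balanced, and $\M|\sin2\pi kn|=\beta$. So Lemma \ref{sandwich} gives $\gamma(\{E,-E\})\geq\beta/s_E$.

It remains to show that $\gamma(\{E\})\leq\beta/s_E$. This follows from \cite{CLL} and Theorem \ref{theorem1}, but there is also a short direct proof. Apply Lemma \ref{oneangle} with $\norm g=\M|g|$, whose dual norm is the supremum norm. The expression
\[
|\hat f(k)|^2-\M[f]^2=\frac1{q^2}\sum_{n,n'=0}^{q-1}f(n)f(n')\bigl(\cos2\pi k(n-n')-1\bigr)
\]
is affine in each variable $f(n)$, because the diagonal terms vanish. So its maximum over $[-1,1]^q$ is attained at a vertex. At a vertex $|\M[f]|\geq1/q$, since $q$ is odd, and $|\hat f(k)|\leq1/(q\sin\frac\pi{2q})$. The maximum is therefore at most
\[
\frac1{q^2}\Bigl(\frac1{\sin^2\frac\pi{2q}}-1\Bigr)=\beta^2.
\]
Lemma \ref{oneangle} and \eqref{gamma} now give $\gamma(\{E\})\leq\beta/s_E$.
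\end{proof}

\end{document}
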